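\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Optimal Lieb-Robinson Bound in Hilbert Space and the Shortest
Equilibration Time of Isolated Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast an isolated quantum system can approach equilibrium,
given only the strength and the few-body character of its interactions.
Transitions between spectral subspaces of a macroscopic observable are shown to
be exponentially unlikely in the system size outside a light cone whose position
is optimal. For observables made of commuting terms we obtain the exact
worst-case exponent in closed form. A second bound accounts for the entropy of
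the initial state. It shows that typical states of a large spin system need a
time of at least $\pi/4g$ to lose their magnetization, where $g$ is the
interaction strength per site. This time is also optimal, and it does not shrink
when the initial state is taken closer to equilibrium.
\end{abstract}

\maketitle

Under mild conditions, the observables of a large isolated quantum system stay
close to their equilibrium values for most of the time \cite{GogolinEisert}.
Much less is known about how long it takes to get there. General upper bounds
are far too large to describe experiments \cite{ShortFarrelly}, while randomly
drawn observables or Hamiltonians relax implausibly fast
\cite{GHT13,GHT15,Reimann}. Neither approach uses the fact that physical
operators are sums of few-body terms.

Nickelsen and Kastner \cite{NK} brought this structure into the problem. They
viewed the eigenstates of an observable $O$ as the nodes of a network, and
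bounded the amplitude for propagating across it in the manner of Lieb and
Robinson. For a system of $L$ sites with a short-range Hamiltonian, normalized
to $\|H\|=1$, they found an equilibration time of at least order $\ln L$. Their
bound contains a factor $e^{\|H\|t}$, however, and it is not exponentially small
in $L$. If the couplings are kept fixed as $L$ grows, the time it predicts tends
to zero.

Two other lines of work bear on the question. Speed limits for macroscopic
transitions \cite{Hamazaki} and for quantum batteries
\cite{Gyhm,SarkarGhosh,Romero} constrain the rate at which expectation values
change. Estimates of this kind already yield a time of order $L$ in the above
units, but a state whose mean is far from equilibrium may still have a large
weight in the equilibrium subspace. Exponentially small probabilities are known
for excitations created by local operators \cite{AKL}, for time-evolved product
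states \cite{Kuwahara,WildAlhambra}, and for the transport of many particles in
hopping models \cite{FLSZ}. For the latter, Li and Lemm recently obtained light
cones of optimal scaling and deduced lower bounds on equilibration times
\cite{LiLemm}. These results do not identify the largest transition probability
that local interactions permit. Nor do they tell whether typical nonequilibrium
states are slower than specially prepared ones.

In this Letter we address both points. The key idea is to weight the network
with an exponential of $O$ whose strength varies in time. The resulting bound
can be read as the length of a path in the hyperbolic plane, so that the best
choice is a geodesic. Our main result is a bound of the form $e^{-nI}$, with
$n\propto L$ and an explicit rate $I$, together with a model that attains this
rate. Combining the method with strong subadditivity of entropy, we then derive
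a narrower light cone, again optimal, for typical initial states.

{\em Setting.---}Each of the $L$ sites carries a finite-dimensional Hilbert
space. No geometry is assumed. The observable is $O=\sum_Y\omega_Y$, where
$\omega_Y$ is Hermitian and acts on a set $Y$ of sites, with
\begin{equation}\label{eq:O}
|Y|\leqslant\kappa,\qquad \sum_Y\|\omega_Y\|=1,\qquad
\sum_{Y\ni i}\|\omega_Y\|\leqslant w
\end{equation}
for all sites $i$. The Hamiltonian is $H=H_0+V$. The part $H_0$ commutes with
$O$ and is otherwise arbitrary. The rest, $V=\sum_Xh_X$, has Hermitian terms
that satisfy the locality condition of Ref.~\cite{AKL},
\begin{equation}\label{eq:g}
|X|\leqslant q,\qquad \sum_{X\ni i}\|h_X\|\leqslant g .
\end{equation}
All terms of $H$ may depend piecewise continuously on time, and $U(t)$ denotes
the propagator ($\hbar=1$). The parameters enter our results through
\begin{equation}\label{eq:n}
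n=\frac{1}{qw},\qquad \theta=2\kappa gt .
\end{equation}
A translation-invariant observable has $n\geqslant L/q\kappa$.

Let $P_{\geqslant a}$ and $P_{\leqslant b}$ be spectral projectors of $O$, with
$-1\leqslant b<a\leqslant1$. We study
\begin{equation}\label{eq:P}
\PP(t)=\|P_{\leqslant b}\,U(t)\,P_{\geqslant a}\|^2 ,
\end{equation}
the largest probability of finding $O\leqslant b$ at time $t$ when initially
$O\geqslant a$. The opposite direction follows from $O\to-O$. For $a=O_k$ and
$b=O_j$, $\sqrt{\PP}$ dominates the amplitude
$\varLambda_{jk}=|\langle O_j|U(t)|O_k\rangle|$ bounded in Ref.~\cite{NK}, and
it covers arbitrary superpositions as well. As in Refs.~\cite{GHT13,NK}, the
equilibrium subspace $\HH_\text{eq}$ belongs to the eigenvalues of $O$ within
$\epsilon$ of the equilibrium value. With
$b=\langle O\rangle_\text{eq}+\epsilon$, the system is out of equilibrium as
long as $\PP(t)$ is small.

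{\em Optimal bound on propagation.---}Define
\begin{equation}\label{eq:tstar}
t^\star=\frac{\Delta}{2\kappa g},\qquad \Delta=\arccos b-\arccos a .
\end{equation}
Suppose first that the $\omega_Y$ commute with each other, as they do for
magnetizations, densities, and domain-wall numbers. For every system size and
all $0<t\leqslant t^\star$ we prove our main result
\begin{equation}\label{eq:main}
\ln\PP(t)\leqslant-nI(a,b,\theta),
\end{equation}
with the rate
\begin{equation}\label{eq:I}
I=\int_\theta^\Delta\frac{\sqrt{a^2+b^2-2ab\cos u-\sin^2u}}{\sin u}\,du .
\end{equation}
A closed form is given in the Supplemental Material. If the $\omega_Y$ do not
commute, we increase $q$ if necessary so that $q\geqslant\kappa-1$, and obtain
for the same times
\begin{equation}\label{eq:general}
\ln\PP(t)\leqslant-\frac n5\,\big[\kappa g\,(t^\star-t)\big]^2 .
\end{equation}
In both cases the light cone $t=t^\star$ becomes strict for $n\to\infty$, and
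$t^\star$ is a lower bound on the equilibration time. For expectation values
alone, the time \eqref{eq:tstar} follows from the Mandelstam-Tamm inequality
\cite{MT} applied to each $\omega_Y$. Equations \eqref{eq:main} and
\eqref{eq:general} show that exponential suppression persists all the way up to
that time.

For $a=1$ the rate is a binary relative entropy,
\begin{equation}\label{eq:KL}
I=x\ln\frac{x}{\sin^2(\theta/2)}+(1-x)\ln\frac{1-x}{\cos^2(\theta/2)},
\end{equation}
with $x=(1-b)/2$. An interacting system thus obeys the Chernoff bound of $n$
independent spins, each flipped with probability $\sin^2(\theta/2)$. This is a
dynamical counterpart of the tail bound for read-$k$ families of random
variables \cite{GLSS}. For $-1<b<a<1$ the rate vanishes like
$(t^\star-t)^{3/2}$ at the cone, as it does for a single particle on a lattice
\cite{Cedzich}.

Neither $I$ nor $t^\star$ can be improved, for any $q$ and $\kappa$. To see
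this, take $n$ blocks of spins $1/2$, each arranged in $\kappa$ rows and $q$
columns as in the Bacon-Shor code \cite{Bacon}, and set
\begin{equation}\label{eq:model}
H=g\sum_\text{rows}\,\prod_{i\in\text{row}}\sigma^x_i,\qquad
O=\frac1{nq}\sum_\text{cols}\,\prod_{i\in\text{col}}\sigma^z_i .
\end{equation}
For fixed $a$, $b$, and $0<t<t^\star$, this model has
\begin{equation}\label{eq:tight}
\ln\PP(t)\geqslant-nI(a,b,\theta)-\mathcal O(\sqrt n).
\end{equation}
For $a=-b=1$ it satisfies Eq.~\eqref{eq:main} with equality at every $n$. For
$b>-1$ and $t$ slightly above $t^\star$, it has $\PP(t)\to1$ as $n\to\infty$.
The model is time independent and of finite range, so adding these assumptions
would not strengthen the bound.

Reference~\cite{NK} defines $g$ with the norm outside the sum in
Eq.~\eqref{eq:g}, and does not use $q$ or $w$. Our proof of Eq.~\eqref{eq:main}
needs only $\|\sum_{X\cap Y\neq\emptyset}h_X\|\leqslant\kappa g$, which for
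$\kappa=1$ is that weaker condition. It also holds with $n=1$ when nothing is
known about $q$ and $w$. A single block of the model \eqref{eq:model} shows that
exponential suppression in $L$ is then impossible.

{\em Typical initial states.---}The states that travel along the cone
\eqref{eq:tstar} are coherent superpositions which, for $a<1$, already move at
full speed at $t=0$. Such states are rare. We quantify this for the
magnetization of spins $1/2$,
\begin{equation}\label{eq:M}
O=M=\frac1L\sum_{i=1}^L\sigma^z_i,
\end{equation}
for which $\kappa=1$ and $n=L/q$. Let
$s(m)=-\sum_\pm\frac{1\pm m}2\ln\frac{1\pm m}2$. Given a state with von Neumann
entropy $S$, define $m_\ast\in[0,1]$ by $S=Ls(m_\ast)$. We show that
$m(t)=\langle M\rangle_t$ satisfies
\begin{equation}\label{eq:ball}
m^2+\Big(\frac{\dot m}{2g}\Big)^2\leqslant m_\ast^2 .
\end{equation}
This holds for every $q$, including $q=L$, and it is an equality for identical
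independent spins precessing in a field of strength $g$ perpendicular to their
polarization and to the $z$ axis. Since $S$ is conserved, the magnetization
moves no faster than a component of a Bloch vector of length $m_\ast$.

There is a corresponding bound on probabilities. Let $\KK$ be any subspace of
the range of $P_{\geqslant a}$, and define $m_\ast$ by
$\ln\dim\KK=Ls(m_\ast)$. Assume $m_\ast<1$ and
$-m_\ast\leqslant b<a\leqslant m_\ast$. Denote by $\overline\PP(t)$ the average
of $\|P_{\leqslant b}U(t)\psi\|^2$ over an orthonormal basis of $\KK$, or
equivalently over its unit sphere. Then
\begin{equation}\label{eq:typical}
\ln\overline\PP(t)\leqslant-\frac{L}{5q}\,\big[m_\ast g\,(t_\KK-t)\big]^2
\end{equation}
for all times up to
\begin{equation}\label{eq:tK}
t_\KK=\frac1{2g}\Big(\arccos\frac b{m_\ast}-\arccos\frac a{m_\ast}\Big).
\end{equation}

Now let $\KK$ be the full eigenspace $M=a$, with $0\leqslant b<a<1$. For large
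$L$ we have $m_\ast\to a$, and hence
\begin{equation}\label{eq:ttyp}
t_\KK\to t_\text{typ}=\frac1{2g}\arccos\frac ba .
\end{equation}
For any fixed $t<t_\text{typ}$, all but an exponentially small fraction of the
states in $\KK$ have exponentially small weight on $M\leqslant b$ throughout
$[0,t]$. The time \eqref{eq:ttyp} is optimal: under $H=g\sum_i\sigma_i^x$, every
spin configuration in $\KK$ evolves into a product state with
$m=a\cos2gt$ and variance at most $1/L$. For $b=0$, specially prepared states
need only $t^\star=\arcsin(a)/2g$, which vanishes with $a$. Typical states need
$\pi/4g$, however small the fixed value $a>0$ is.

{\em Transverse-field Ising model.---}To compare with Ref.~\cite{NK}, consider
\begin{equation}\label{eq:Ising}
H=\frac1Z\Big(\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j
+\Gamma\sum_i\sigma^x_i\Big),
\end{equation}
with $\Gamma>0$ and $Z$ chosen such that $\|H\|=1$. The interactions commute
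with $M$ and can be placed in $H_0$, so that $q=1$, $n=L$, and $g=\Gamma/Z$.
Evaluating $H$ in the state polarized along $x$ shows that $g\leqslant1/L$.
Starting from $M=1$, the probability of finding $M\leqslant0$ obeys
\begin{equation}\label{eq:IsingBound}
\PP(t)\leqslant(\sin2gt)^L\qquad\text{for}\quad
t\leqslant t^\star=\frac{\pi}{4g},
\end{equation}
whatever the range, signs, or disorder of the $J_{ij}$. In particular
$t^\star\geqslant\pi L/4$. At times of order $\ln L$, where the bound of
Ref.~\cite{NK} becomes trivial, Eq.~\eqref{eq:IsingBound} gives
$\PP\leqslant[\mathcal O(\ln L)/L]^L$. At $t=t^\star/2$ it still gives
$\PP\leqslant2^{-L/2}$.

{\em Sketch of the proof of Eq.~\eqref{eq:main}.---}Conjugation with an
exponential weight goes back to Combes and Thomas \cite{CT}, and is used with a
fixed weight in Refs.~\cite{NK,AKL,FLSZ,LiLemm}. We let the weight follow a
path $\lambda(\phi)>0$ in the rescaled time $\phi\in[0,\theta]$, from
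$\lambda(0)=\beta$ to $\lambda(\theta)=\alpha$, and consider
\begin{equation}\label{eq:A}
A(\phi)=e^{-n\lambda(\phi)O/2}\,U(\phi/2\kappa g)\,e^{n\beta O/2}.
\end{equation}
The norm of $A$ grows for two reasons: the change of $\lambda$ contributes a
term proportional to $O$, and the dynamics contributes a commutator with $O$. We
show that the two add in quadrature, like orthogonal components of a spin. This
leads to
\begin{equation}\label{eq:length}
\frac{\ln\PP}{n}\leqslant\alpha b-\beta a
+\int_0^\theta\!\sqrt{\lambda'^2+\sinh^2\lambda}\;d\phi .
\end{equation}
The integral is arc length in the hyperbolic plane, in polar coordinates
$(\lambda,\phi)$. We choose the geodesic that forms, with the origin, a triangle
with angles $\theta$, $\arccos a$, and $\pi-\arccos b$. Such a triangle exists
precisely when its angles sum to less than $\pi$, which is the condition
$t<t^\star$. Its side lengths give Eq.~\eqref{eq:I}. For Eq.~\eqref{eq:typical}
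we replace the operator norm by a Schatten norm. Complete proofs are in the
Supplemental Material.

{\em Conclusions.---}We have found the optimal light cone in Hilbert space for
few-body Hamiltonians and observables, and the exact worst-case rate outside
this cone for observables with commuting terms. In both respects no interacting
system outperforms $n$ freely precessing spins. Entropy narrows the cone, so
that typical weakly magnetized states cannot lose their magnetization sooner
than the minimal time for a fully polarized state.

Optimality here refers to the class of systems with given $q$, $\kappa$, $g$,
and $w$, and to the first arrival in $\HH_\text{eq}$. A particular system may be
much slower, for instance when a conserved quantity has to be transported
\cite{LiLemm}, and it may take longer to settle than to arrive. The exponents in
Eqs.~\eqref{eq:general} and \eqref{eq:typical} are not claimed to be optimal.
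Finding the best ones, and extending Eq.~\eqref{eq:ball} to $\kappa>1$, remain
open problems.

\begin{thebibliography}{99}
\bibitem{GogolinEisert} C. Gogolin and J. Eisert, Rep. Prog. Phys. \textbf{79}, 056001 (2016).
\bibitem{ShortFarrelly} A. J. Short and T. C. Farrelly, New J. Phys. \textbf{14}, 013063 (2012).
\bibitem{GHT13} S. Goldstein, T. Hara, and H. Tasaki, Phys. Rev. Lett. \textbf{111}, 140401 (2013).
\bibitem{GHT15} S. Goldstein, T. Hara, and H. Tasaki, New J. Phys. \textbf{17}, 045002 (2015).
\bibitem{Reimann} P. Reimann, Nat. Commun. \textbf{7}, 10821 (2016).
\bibitem{NK} D. Nickelsen and M. Kastner, Phys. Rev. Lett. \textbf{122}, 180602 (2019).
\bibitem{Hamazaki} R. Hamazaki, PRX Quantum \textbf{3}, 020319 (2022).
\bibitem{Gyhm} J.-Y. Gyhm, D. \v{S}afr\'anek, and D. Rosa, Phys. Rev. Lett. \textbf{128}, 140501 (2022).
\bibitem{SarkarGhosh} A. Sarkar and S. Ghosh, arXiv:2501.12000.
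\bibitem{Romero} S. V. Romero, X. Chen, and Y. Ban, arXiv:2610.28614.
\bibitem{AKL} I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.
\bibitem{Kuwahara} T. Kuwahara, New J. Phys. \textbf{18}, 053034 (2016).
\bibitem{WildAlhambra} D. S. Wild and \'A. M. Alhambra, PRX Quantum \textbf{4}, 020340 (2023).
\bibitem{FLSZ} J. Faupin, M. Lemm, I. M. Sigal, and J. Zhang, arXiv:2503.19788.
\bibitem{LiLemm} H. Li and M. Lemm, arXiv:2611.27650.
\bibitem{MT} L. Mandelstam and I. Tamm, J. Phys. (USSR) \textbf{9}, 249 (1945).
\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks, and S. Srinivasan, Random Struct. Algorithms \textbf{47}, 99 (2015).
\bibitem{Cedzich} C. Cedzich, A. Joye, A. H. Werner, and R. F. Werner, arXiv:2408.02108.
\bibitem{Bacon} D. Bacon, Phys. Rev. A \textbf{73}, 012340 (2006).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic Press, New York, 1954), Chap.~11.
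\bibitem{Braun} P. A. Braun, P. Gerwinski, F. Haake, and H. Schomerus, Z. Phys. B \textbf{100}, 115 (1996).
\bibitem{BSW} M. Berta, D. Sutter, and M. Walter, Commun. Math. Phys. \textbf{401}, 1807 (2023).
\bibitem{LiebRuskai} E. H. Lieb and M. B. Ruskai, J. Math. Phys. \textbf{14}, 1938 (1973).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplemental Material}

\section*{I. Upper bound in terms of a path length}

In this section we bound $\PP$ for an arbitrary smooth path
$\lambda(\phi)>0$. We start with the statement about addition in quadrature.

{\em Lemma.} Let $B$ and $h$ be Hermitian with $\|h\|\leqslant1$, let $x$ and
$y$ be real, and let $R=\sqrt{x^2+y^2}$. Then $xB+\frac y2\,i[h,B]$ is a convex
combination of unitary conjugates of $RB$ and $-RB$. In particular, its norm is
at most $R\|B\|$.

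{\em Proof.} The expression is affine in $h$, and $h$ is a convex combination of
Hermitian unitaries, so we may assume $h^2=1$. Then $B_+=(B+hBh)/2$ commutes
with $h$, and $B_-=(B-hBh)/2$ anticommutes with it. Write $x+iy=Re^{i\chi}$ and
$W=e^{i\chi h/2}$. Since $\frac i2[h,B]=ihB_-$ and
$RWB_-W^\dagger=(x+iyh)B_-$, we have
\begin{equation}
xB+\frac y2\,i[h,B]=W(xB_++RB_-)W^\dagger
=\frac{R+x}2\,WBW^\dagger+\frac{R-x}2\,(Wh)(-B)(Wh)^\dagger .
\end{equation}
The two coefficients are nonnegative and sum to $R$. $\square$

The operator \eqref{eq:A} satisfies $A(0)=1$ and $A'=GA$, with
\begin{equation}
G=-\frac n2\lambda'O-\frac{i}{2\kappa g}\,e^{-n\lambda O/2}He^{n\lambda O/2}.
\end{equation}
We expand in $\ad_O=[O,\,\cdot\,]$. The even orders cancel in $G+G^\dagger$, and
$H_0$ drops out, which leaves
\begin{equation}\label{s:T}
G+G^\dagger=-nT,\qquad
T=\lambda'O+\frac{\lambda}{2\kappa g}\,i[\mathcal SV,O],\qquad
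\mathcal S=\sum_{l\ \text{even}}\frac{(n\lambda/2)^l}{(l+1)!}\ad_O^l .
\end{equation}
In Sec.~II we construct, for every $Y$, a Hermitian operator $\tilde V_Y$ such
that
\begin{equation}\label{s:local}
[\mathcal SV,\omega_Y]=[\tilde V_Y,\omega_Y],\qquad
\|\tilde V_Y\|\leqslant\kappa g\,\frac{f(\lambda)}{\lambda},\qquad
f(\lambda)=\begin{cases}
\sinh\lambda&\text{for commuting $\omega_Y$},\\
\lambda/(1-\lambda^2)&\text{in general, for $\lambda<1$}.
\end{cases}
\end{equation}
We write $T$ as a sum over $Y$ and apply the Lemma to each term, with
$B=\omega_Y$, $h=\lambda\tilde V_Y/(\kappa gf)$, $x=\lambda'$, and $y=f$.
Because $\sum_Y\|\omega_Y\|=1$, this gives
$\|T\|\leqslant\sqrt{\lambda'^2+f^2}$. Integrating
$\frac{d}{d\phi}\|A\psi\|^2\leqslant n\|T\|\,\|A\psi\|^2$ yields
\begin{equation}\label{s:ell}
\|A(\theta)\|^2\leqslant e^{n\ell},\qquad
\ell=\int_0^\theta\sqrt{\lambda'^2+f(\lambda)^2}\;d\phi .
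\end{equation}
Finally,
\begin{equation}\label{s:sandwich}
P_{\leqslant b}U(t)P_{\geqslant a}
=\big(P_{\leqslant b}\,e^{n\alpha O/2}\big)\,A(\theta)\,
\big(e^{-n\beta O/2}P_{\geqslant a}\big),
\end{equation}
where the outer factors have norms of at most $e^{n\alpha b/2}$ and
$e^{-n\beta a/2}$. Hence
\begin{equation}\label{s:master}
\ln\PP(t)\leqslant-n(\beta a-\alpha b-\ell).
\end{equation}

\section*{II. Upper bounds on nested commutators}

In this section we prove Eq.~\eqref{s:local}.

{\em Commuting terms.} Let $V_Y=\sum_{X\cap Y\neq\emptyset}h_X$, so that
$\|V_Y\|\leqslant\kappa g$. Since $\omega_Y$ commutes with $O$ and with
$V-V_Y$, we can take $\tilde V_Y=\mathcal SV_Y$. This operator is Hermitian
because only even powers of $\ad_O$ occur. Next, let
$O_X=\sum_{Y\cap X\neq\emptyset}\omega_Y$, which has norm at most $qw=1/n$. The
difference $O-O_X$ commutes with both $O_X$ and $h_X$, so
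\begin{equation}
e^{iuO}h_Xe^{-iuO}=e^{iuO_X}h_Xe^{-iuO_X}.
\end{equation}
Every matrix element of $e^{iuO}V_Ye^{-iuO}$ between unit vectors is therefore a
trigonometric sum in $u$ with frequencies in $[-2/n,2/n]$, bounded by
$\kappa g$. Bernstein's inequality \cite{Boas} states that a trigonometric sum
$F$ with frequencies in $[-\Omega,\Omega]$ obeys
$\sup|F'|\leqslant\Omega\sup|F|$ on the real line. Applying it $l$ times gives
\begin{equation}
\|\ad_O^lV_Y\|\leqslant(2/n)^l\kappa g,\qquad
\|\tilde V_Y\|\leqslant\kappa g\sum_{l\ \text{even}}\frac{\lambda^l}{(l+1)!}
=\kappa g\,\frac{\sinh\lambda}\lambda .
\end{equation}
Only $\|V_Y\|\leqslant\kappa g$ and $\|O_X\|\leqslant1/n$ were used, and the
latter always holds with $n=1$.

{\em General terms.} Here we use a standard counting of connected clusters
\cite{AKL,Kuwahara}. The operator $\ad_O^lV$ is a sum of terms
$[\omega_{Y_l},\dots,[\omega_{Y_1},h_X]\cdots]$ in which each $Y_j$ intersects
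$X_{j-1}=X\cup Y_1\cup\dots\cup Y_{j-1}$. We assign to such a term the support
$X_l$. Since $\kappa-1\leqslant q$, we have $|X_l|\leqslant(l+1)q$. Let $g_l$ be
the maximum over $i$ of the sum of the norms of all terms with $i\in X_l$.

The terms with $i\in X_{l-1}$ contribute at most $2lqw\,g_{l-1}$, because $Y_l$
must contain one of at most $lq$ sites. In the remaining terms $i\in Y_l$, and
$X_{l-1}$ contains one of the at most $q$ other sites of $Y_l$. These contribute
at most $2qw\,g_{l-1}$. With $g_0\leqslant g$ it follows that
\begin{equation}
g_l\leqslant\frac{2(l+1)}{n}\,g_{l-1}\leqslant(2/n)^l\,(l+1)!\;g .
\end{equation}
Let $\tilde V_Y$ collect those terms of $\mathcal SV$ whose support intersects
$Y$. They are Hermitian because $l$ is even, all other terms commute with
$\omega_Y$, and
$\|\tilde V_Y\|\leqslant\kappa g\sum_{l\ \text{even}}\lambda^l
=\kappa g/(1-\lambda^2)$.

\section*{III. Choice of the path}

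In this section we derive Eqs.~\eqref{eq:main} and \eqref{eq:general} from
Eq.~\eqref{s:master}. We write $\varphi_a=\arccos a$ and $\varphi_b=\arccos b$,
and assume $0<\theta<\Delta=\varphi_b-\varphi_a$. At $\theta=\Delta$ both bounds
are trivial.

{\em The geodesic.} Let $f=\sinh$, so that $\ell$ is length in the hyperbolic
metric $d\lambda^2+\sinh^2\lambda\,d\phi^2$. Assume first that $-1<b<a<1$. The
angles $\theta$, $\varphi_a$, and $\pi-\varphi_b$ are positive and sum to less
than $\pi$, so they belong to a hyperbolic triangle. We place the corresponding
vertices at the origin, at $(\beta,0)$, and at $(\alpha,\theta)$. The side
opposite the origin is a smooth path $\lambda(\phi)>0$, whose length we call
$\gamma$. The hyperbolic law of cosines for angles gives
\begin{equation}\label{s:sides}
\cosh\alpha=\frac{a-b\cos\theta}{\sin\theta\sqrt{1-b^2}},\qquad
\cosh\beta=\frac{a\cos\theta-b}{\sin\theta\sqrt{1-a^2}},\qquad
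\cosh\gamma=\frac{\cos\theta-ab}{\sqrt{(1-a^2)(1-b^2)}} .
\end{equation}
Equation \eqref{s:master} becomes $\ln\PP\leqslant-nI$ with the closed form
\begin{equation}\label{s:closed}
I=a\beta-b\alpha-\gamma .
\end{equation}
To identify this with Eq.~\eqref{eq:I}, define
\begin{equation}
Q=a^2+b^2-2ab\cos\theta-\sin^2\theta
=(\cos\theta-\cos\Delta)\big(\cos\theta-\cos(\varphi_a+\varphi_b)\big)>0 .
\end{equation}
The hyperbolic sines of $\alpha$, $\beta$, and $\gamma$ are obtained by
replacing each numerator in Eq.~\eqref{s:sides} by $\sqrt Q$. Differentiating at
fixed $a$ and $b$, we find
\begin{equation}
\frac{d\alpha}{d\theta}=\frac{b-a\cos\theta}{\sin\theta\sqrt Q},\qquad
\frac{d\beta}{d\theta}=\frac{b\cos\theta-a}{\sin\theta\sqrt Q},\qquad
\frac{d\gamma}{d\theta}=-\frac{\sin\theta}{\sqrt Q},\qquad
\frac{dI}{d\theta}=-\frac{\sqrt Q}{\sin\theta}.
\end{equation}
All three sides vanish at $\theta=\Delta$, which proves Eq.~\eqref{eq:I}. The
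simple zero of $Q$ at this point gives the exponent $3/2$.

The cases $a=1$ and $b=-1$ follow from Fatou's lemma, because $\PP$ cannot
decrease when $a$ is lowered or $b$ is raised. For $a=1$ we have
$\sqrt Q=\cos\theta-b$, and integration gives Eq.~\eqref{eq:KL}.

{\em A path close to the origin.} Let $\delta=\Delta-\theta$ and
$0<c\leqslant1$. We construct a path with
\begin{equation}\label{s:line}
\lambda\leqslant\frac12,\qquad \ell\leqslant c,\qquad
\beta a-\alpha b-\ell\geqslant\frac{c\,\delta^2}{20}
\end{equation}
for $f=\lambda/(1-\lambda^2)$, and hence also for the smaller function
$f=\sinh\lambda$. Take the Euclidean straight line
\begin{equation}
\lambda(\phi)=\frac{\nu}{\sin(\varphi_0+\phi)},\qquad
\nu=\frac{c\,\delta}{2\pi},\qquad
\varphi_0=\varphi_a+\frac\delta2,\qquad
\varphi_1=\varphi_0+\theta=\varphi_b-\frac\delta2 .
\end{equation}
The sine is at least $\sin(\delta/2)\geqslant\delta/\pi$, so
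$\lambda\leqslant1/2$. In this range
$f^2\leqslant\lambda^2+\frac{28}9\lambda^4$. Together with
$\lambda'^2+\lambda^2=\lambda^4/\nu^2$, this gives
\begin{equation}
\ell\leqslant\Big(1+\frac{14}9\nu^2\Big)\ell_0,\qquad
\ell_0=\int_0^\theta\frac{\lambda^2}{\nu}\,d\phi
=\beta\cos\varphi_0-\alpha\cos\varphi_1
\leqslant2\nu\cot\frac\delta2\leqslant\frac{2c}\pi .
\end{equation}
Since $\nu\leqslant1/2$, we obtain $\ell\leqslant25c/9\pi<c$. The sine is
concave and nonnegative on $[0,\pi]$, so
$a-\cos\varphi_0=\int_{\varphi_a}^{\varphi_0}\sin u\,du
\geqslant\frac\delta4\sin\varphi_0$, and likewise
$\cos\varphi_1-b\geqslant\frac\delta4\sin\varphi_1$. Using
$\beta\sin\varphi_0=\alpha\sin\varphi_1=\nu$, we conclude that
\begin{equation}
\beta a-\alpha b-\ell\geqslant\frac{\nu\delta}2-\frac{14}9\nu^2\ell_0
\geqslant c\,\delta^2\Big(\frac1{4\pi}-\frac7{9\pi^3}\Big)
\geqslant\frac{c\,\delta^2}{20}.
\end{equation}
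Inserting this into Eq.~\eqref{s:master}, with $c=1$ and
$\delta=2\kappa g(t^\star-t)$, proves Eq.~\eqref{eq:general}.

\section*{IV. Matching lower bound}

In this section we analyze the model \eqref{eq:model}. It satisfies
Eqs.~\eqref{eq:O} and \eqref{eq:g} with $w=1/nq$.

Within one block, denote the row operators by $\xi_j$ and the column operators
by $\zeta_k$. A row and a column share one site, so every $\xi_j$ anticommutes
with every $\zeta_k$. The products $\xi_j\xi_{j'}$ and $\zeta_k\zeta_{k'}$
therefore commute with all of these operators. Their common $+1$ eigenspace
contains the nonzero vector
$\prod_j(1+\xi_1\xi_j)|{\uparrow\cdots\uparrow}\rangle$. On this eigenspace all
$\xi_j$ coincide, and so do all $\zeta_k$. It thus contains an invariant qubit
on which they act as Pauli matrices $\tau^x$ and $\tau^z$. Restricted to these
$n$ qubits,
\begin{equation}
U(t)=\big(e^{-i\theta\tau^x/2}\big)^{\otimes n},\qquad
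O=\frac1n\sum_{j=1}^n\tau^z_j .
\end{equation}
Exponents for free spins are familiar from the asymptotics of rotation matrices
\cite{Braun}. We give a direct argument for the bound that we need.

For $a=1$, the number of flipped qubits is binomially distributed with parameter
$\sin^2(\theta/2)$. Stirling's formula and Eq.~\eqref{eq:KL} then give
Eq.~\eqref{eq:tight}. If in addition $b=-1$, the probability is
$\sin^{2n}(\theta/2)=e^{-nI}$. The case $b=-1$ with general $a$ follows by
taking the adjoint and flipping all qubits, since
$I(a,b,\theta)=I(-b,-a,\theta)$.

Now let $-1<b<a<1$. Set $\eta=4/\sqrt n$, $a'=a+\eta$, and $b'=b-\eta$, with $n$
so large that $a'<1$ and $b'>-1$. Let $\alpha$, $\beta$, and $\gamma$ be given
by Eq.~\eqref{s:sides} for $(a',b',\theta)$. Then $A(\theta)=A_1^{\otimes n}$,
where $A_1=e^{-\alpha\tau^z/2}e^{-i\theta\tau^x/2}e^{\beta\tau^z/2}$ has unit
determinant and
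\begin{equation}\label{s:cos}
\tfrac12\tr A_1^\dagger A_1
=\cosh\alpha\cosh\beta-\sinh\alpha\sinh\beta\cos\theta=\cosh\gamma .
\end{equation}
Its singular values are therefore $e^{\pm\gamma/2}$. Let $v$ and $v'$ be unit
vectors with $A_1v=e^{\gamma/2}v'$. We regard Eq.~\eqref{s:cos} as defining
$\gamma(\alpha,\beta)$. First-order perturbation theory for the larger singular
value, followed by insertion of Eq.~\eqref{s:sides}, gives
\begin{equation}
\langle v|\tau^z|v\rangle=\partial_\beta\gamma=a',\qquad
\langle v'|\tau^z|v'\rangle=-\partial_\alpha\gamma=b' .
\end{equation}
Let $\Pi\leqslant P_{\geqslant a}$ and $\Pi'\leqslant P_{\leqslant b}$ project
onto $|O-a'|\leqslant\eta$ and $|O-b'|\leqslant\eta$. The variance of $O$ in a
product state is at most $1/n$. By Chebyshev's inequality,
$(1-\Pi)v^{\otimes n}$ and $(1-\Pi')v'^{\otimes n}$ have norms of at most $1/4$.
Since $\|A(\theta)\|=e^{n\gamma/2}$, we obtain
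\begin{equation}
\tfrac12e^{n\gamma/2}\leqslant\|\Pi'A(\theta)\Pi\|
\leqslant e^{n[\beta(a'+\eta)-\alpha(b'-\eta)]/2}\,\sqrt{\PP(t)} .
\end{equation}
Hence $\ln\PP\geqslant-nI(a',b',\theta)-n\eta(\alpha+\beta)-\ln4$. The function
\eqref{s:closed} is smooth in $a$ and $b$, which proves Eq.~\eqref{eq:tight}.

Finally, let $b>-1$ and let $\theta$ be slightly larger than $\Delta$. Prepare
each qubit in the $yz$ plane at the polar angle
$\max\{0,\varphi_a-(\theta-\Delta)/2\}$, oriented such that the rotation
increases this angle. The final angle exceeds $\varphi_b$, and the law of large
numbers gives $\PP(t)\to1$.

\section*{V. Upper bounds involving the entropy}

In this section $O=M$, and we prove Eqs.~\eqref{eq:ball} and \eqref{eq:typical}.
Both rest on the inequality
\begin{equation}\label{s:trace}
\tr e^{F}\leqslant(2\cosh R)^L,\qquad
F=L\Big(xM+\frac{y}{2g}\,i[V,M]\Big),\qquad R=\sqrt{x^2+y^2},
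\end{equation}
valid for real $x$ and $y$ and every $V$ that obeys Eq.~\eqref{eq:g}. Its proof
combines the Lemma with a quantum version of Shearer's entropy inequality, in
the spirit of Refs.~\cite{GLSS,BSW}.

Set $c_X=\|h_X\|/g$ and $\hat h_X=h_X/\|h_X\|$ for the nonzero terms of $V$. By
adding single-site terms with $\hat h_X=0$ and suitable weights
$c_X\geqslant0$, we arrange that $\sum_{X\ni i}c_X=1$ for all $i$. Then
\begin{equation}
F=\sum_Xc_XF_X,\qquad F_X=x\Sigma_X+\frac y2\,i[\hat h_X,\Sigma_X],\qquad
\Sigma_X=\sum_{i\in X}\sigma_i^z .
\end{equation}
The function $\tr\exp$ is convex and unitarily invariant. The Lemma therefore
gives $\tr_Xe^{F_X}\leqslant(2\cosh R)^{|X|}$. We now use the Gibbs variational
principle, $\ln\tr e^F=\max_\rho[\tr\rho F+S(\rho)]$. For the marginals $\rho_X$
of any state $\rho$ it implies
\begin{equation}\label{s:block}
\tr\rho_XF_X+S(\rho_X)\leqslant|X|\ln(2\cosh R).
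\end{equation}
Strong subadditivity \cite{LiebRuskai} states that the conditional entropy
$S(i|Y)=S(\rho_{Y\cup\{i\}})-S(\rho_Y)$ does not increase when $Y\not\ni i$ is
enlarged. Hence
\begin{equation}
\sum_Xc_XS(\rho_X)=\sum_Xc_X\sum_{i\in X}S\big(i\,|\,X\cap\{1,\dots,i-1\}\big)
\geqslant\sum_{i=1}^LS\big(i\,|\,\{1,\dots,i-1\}\big)=S(\rho).
\end{equation}
Summing Eq.~\eqref{s:block} with the weights $c_X$ gives
$\tr\rho F+S(\rho)\leqslant L\ln(2\cosh R)$ for all $\rho$. This is equivalent
to Eq.~\eqref{s:trace}.

{\em Expectation values.} For $0<m_\ast<1$ define $\mu$ by $\tanh\mu=m_\ast$, so
that
\begin{equation}\label{s:legendre}
\ln(2\cosh\mu)-s(m_\ast)=\mu m_\ast .
\end{equation}
Since $\dot m=\langle i[V,M]\rangle$, the inequality just proved reads
$xm+y\dot m/2g\leqslant\mu m_\ast$ whenever $x^2+y^2=\mu^2$. Maximizing over the
direction of $(x,y)$ gives Eq.~\eqref{eq:ball}. For $m_\ast=0$ or $1$, divide by
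$R$ and let $R\to0$ or $R\to\infty$.

{\em Probabilities.} Each $\mathcal Sh_X$ acts on $X$ only. Its norm is at most
$\|h_X\|\sinh(\lambda)/\lambda$, because
$\|\ad_M^lh_X\|\leqslant(2/n)^l\|h_X\|$. The operator
$V'=\lambda\,\mathcal SV/\sinh\lambda$ thus obeys Eq.~\eqref{eq:g}, and
Eq.~\eqref{s:T} becomes $T=\lambda'M+\frac{\sinh\lambda}{2g}\,i[V',M]$.
Equation \eqref{s:trace} gives
\begin{equation}\label{s:Xi}
\tr e^{-\mu LT/R}\leqslant\Xi\equiv(2\cosh\mu)^L,\qquad
R=\sqrt{\lambda'^2+\sinh^2\lambda}.
\end{equation}
Divide $[0,\theta]$ into steps of length $\varepsilon$, and split $G$ into its
anti-Hermitian and Hermitian parts. The product formula yields
$A(\theta)=\lim_{\varepsilon\to0}\prod_jW_j\,e^{-n\varepsilon T_j/2}$ with
unitary $W_j$. Let $\|B\|_p=(\tr|B|^p)^{1/p}$ and
$p_j=2q\mu/(\varepsilon R_j)$. Since $n=L/q$, Eq.~\eqref{s:Xi} states that
$\|e^{-n\varepsilon T_j/2}\|_{p_j}\leqslant\Xi^{1/p_j}$. Moreover
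$\sum_j1/p_j\to\ell/2q\mu$. For any path with $\ell\leqslant q\mu$, H\"older's
inequality for Schatten norms therefore gives
\begin{equation}
\|A(\theta)\|_{2p}^2\leqslant\Xi^{1/p},\qquad p=\frac{q\mu}{\ell}\geqslant1 .
\end{equation}
Let $B=P_{\leqslant b}U(t)P_{\geqslant a}$, let $P_\KK$ project onto $\KK$, and
let $D=\dim\KK$. By H\"older's inequality and Eqs.~\eqref{s:sandwich} and
\eqref{s:legendre},
\begin{equation}
\overline\PP(t)=\frac1D\tr\big(P_\KK B^\dagger B\big)
\leqslant D^{-1/p}\|B\|_{2p}^2
\leqslant e^{-n(\beta a-\alpha b)}\Big(\frac\Xi D\Big)^{1/p}
=e^{-n(\beta a-\alpha b-m_\ast\ell)} .
\end{equation}
We use the path \eqref{s:line} with $(a,b)$ replaced by $(a/m_\ast,b/m_\ast)$
and with $c=m_\ast$. It is admissible because
$\ell\leqslant m_\ast\leqslant\mu$. It has $\delta=2g(t_\KK-t)$ and
$\beta a-\alpha b-m_\ast\ell\geqslant m_\ast^2\delta^2/20$, which proves
Eq.~\eqref{eq:typical}.

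{\em Uniformity in time.} For a unit vector $\psi\in\KK$, the probability
$\PP_\psi(t)=\|P_{\leqslant b}U(t)\psi\|^2$ vanishes at $t=0$. Since $H_0$
commutes with $P_{\leqslant b}$, it obeys
$|\dot\PP_\psi|\leqslant2\|V\|\sqrt{\PP_\psi}\leqslant2gL\sqrt{\PP_\psi}$. We
integrate, average over $\psi$, and use concavity of the square root to obtain,
for $t\leqslant t_\KK$,
\begin{equation}
\overline{\max_{t'\leqslant t}\PP_\psi(t')}
\leqslant2gL\int_0^t\sqrt{\overline\PP(t')}\,dt'
\leqslant\pi L\exp\Big(-\frac{L}{10q}\big[m_\ast g(t_\KK-t)\big]^2\Big).
\end{equation}
By Markov's inequality, the fraction of states for which the maximum exceeds the
square root of the right-hand side is at most that square root. For the
eigenspace $M=a$ we have $e^{Ls(a)}/(L+1)\leqslant D\leqslant e^{Ls(a)}$, so
that $a\leqslant m_\ast\leqslant a+\mathcal O(L^{-1}\ln L)$. This proves
Eq.~\eqref{eq:ttyp} and the statement that follows it.

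\end{document}
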